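\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\dc}{\mathsf d_c}
\newcommand{\bU}{\mathbf U}

\begin{document}

\title{Optimal Berry--Esseen Bounds for Interacting Markov Chain Monte Carlo Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rate of convergence in the multivariate central limit theorem of Bercu, Del Moral and Doucet for interacting Markov chain Monte Carlo algorithms. Centered at their means, the rescaled occupation measures of any number of levels are jointly within $O(n^{-1/2})$ of their Gaussian limit, uniformly over convex sets, provided the local covariances are nonsingular. Centered at their targets, the levels $0,\dots,k$ are within $O((\log n)^k n^{-1/2})$. Both rates are optimal for every $k$. Our regularity conditions are weaker than those of the original theorem and allow geometrically ergodic kernels and unbounded functions.

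\medskip
\emph{Mathematics Subject Classification}: Primary 60F05, 65C05; Secondary 60G42, 60J22.
\end{abstract}

\section{Introduction}

\subsection{Nonlinear measure-valued equations}

Consider probability measures $\pi^{(l)}$ on measurable spaces $S^{(l)}$, $l\ge0$, linked by a recursion
\begin{equation}\label{phi}
\pi^{(l)}=\Phi^{(l)}(\pi^{(l-1)}),\qquad l\ge1 .
\end{equation}
Feynman--Kac flows and sequences of tempered distributions are of this type. Interacting Markov chain Monte Carlo (i-MCMC) methods \cite{bdd10,dd10} solve \eqref{phi} by running one chain per level, each driven by the occupation measure of the level below. Bercu, Del Moral and Doucet proved a central limit theorem (CLT) for these occupation measures, first for conditionally independent samples \cite{bdd09} and then for uniformly ergodic kernels \cite[Theorem 2.1]{bdd12}. The purpose of this article is to find how accurate this Gaussian approximation is.

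\subsection{Notation and conventions}

Each space $S^{(l)}$ carries a measurable weight $V_l\ge1$, and $\mathcal P_l$ is the set of probability measures with $\mu(V_l)<\infty$. For $0<a\le1$ put $|f|_a=\sup|f|/V_l^a$. Let $\cC_l$ be the algebra of measurable functions with $|f|_a<\infty$ for every such $a$. A subset of $\cC_l$ is \emph{bounded} if each of these norms is bounded on it. When $V_l=1$, $\cC_l$ is the space of bounded functions. In general it contains all measurable functions dominated by a polynomial in $\log V_l$.

Measures and kernels act coordinatewise on vector-valued functions. We write $|\cdot|$ for Euclidean norms and $\|\cdot\|_q$ for the $\mathbb L^q(\PP)$ norm. Parametrized families of functions and kernels are assumed jointly measurable. For random vectors in $\R^d$ we set
\[
\dc(Y,Z)=\sup\{|\PP(Y\in A)-\PP(Z\in A)|\;:\;A\subset\R^d\text{ convex and Borel}\}.
\]
The constants $c,C\in(0,\infty)$ may change between occurrences and never depend on a time index.

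\subsection{Interacting Markov chain Monte Carlo methods}

For $l\ge1$ and $\mu\in\mathcal P_{l-1}$, let $M^{(l)}_\mu$ be a Markov kernel on $S^{(l)}$ with invariant probability $\Phi^{(l)}(\mu)$. At level $0$ there is no parameter: $M^{(0)}_\mu=M^{(0)}$ and $\Phi^{(0)}(\mu)=\pi^{(0)}$. The initial states $X_0^{(l)}$ are independent, with laws in $\mathcal P_l$. Given the history $\cF_n$ of all levels up to time $n$, the states $X^{(l)}_{n+1}$ are independent, and
\[
\PP(X_{n+1}^{(l)}\in dx\mid\cF_n)=M^{(l)}_{\eta_n^{(l-1)}}(X_n^{(l)},dx),
\qquad
\eta_n^{(l)}=\frac1{n+1}\sum_{p=0}^n\delta_{X_p^{(l)}} .
\]
We study the fluctuation fields $U_n^{(l)}=\sqrt{n+1}\,(\eta_n^{(l)}-\pi^{(l)})$.

Two standard examples have kernels of the form
\begin{equation}\label{mh}
M_\mu^{(l)}f(x)=(1-\epsilon)K_lf(x)+\epsilon f(x)
+\epsilon\int\mu(dz)\,\bigl(1\wedge e^{u(x)-v(z)}\bigr)\,\bigl(L_lf(z)-f(x)\bigr),
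\end{equation}
where $K_l$ is a Markov kernel on $S^{(l)}$ and $L_l$ is a Markov kernel from $S^{(l-1)}$ to $S^{(l)}$.

\emph{Feynman--Kac models.} Here $S^{(l)}=S^{(l-1)}\times S_l'$ is a path space, $L_l$ appends one coordinate, and $G_{l-1}$ is a potential on $S^{(l-1)}$ with values in $(0,1]$. Take $\epsilon=1$, $v=-\log G_{l-1}$ and $u(z,x')=v(z)$. This gives the independent Metropolis--Hastings kernel of \cite{bdd12}, with $\Phi^{(l)}(\mu)f=\mu(G_{l-1}L_lf)/\mu(G_{l-1})$. $\blacksquare$

\emph{Interacting tempering models.} Here all spaces coincide, and $\pi^{(l)}$ has density proportional to $e^{-\beta_lH}$, with $H\ge0$ and $0<\beta_0<\beta_1<\cdots$. Let $K_l$ preserve $\pi^{(l)}$, and take $M^{(0)}=K_0$, $L_l=Id$, $0<\epsilon<1$ and $u=v=(\beta_l-\beta_{l-1})H$. This is the simplified equi-energy sampler studied in \cite{fmpv}. $\blacksquare$

\subsection{Contribution and organization of the paper}

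Besides \cite{bdd09,bdd12}, the closest work is that of Fort, Moulines, Priouret and Vandekerkhove \cite{fmpv}, which follows Atchad\'e \cite{atchade}. They prove a CLT under geometric drift conditions and apply it to interacting tempering with two levels. To our knowledge, no rate of normal approximation is available for any of these CLTs. We obtain the optimal rate, jointly for any number of levels, under regularity conditions implied by those of \cite{bdd12}. Our conditions and those of \cite{fmpv} are not nested: for their qualitative result they allow drift constants depending on $\mu$ and test functions of faster growth.

General Berry--Esseen theorems do not give this rate. For martingales, Bolthausen \cite{bolt} showed that a logarithmic loss can occur even with bounded increments and a deterministic terminal bracket, and the bracket here is random. See \cite{wu} for recent multivariate martingale bounds. The optimal bounds for inhomogeneous chains \cite{dh} and expanding maps \cite{lepp} concern transitions fixed in advance. The bounds of \cite{wh} for nonlinear statistics of mixing sequences lose at least a power of $\log n$. Cai, Qin and Zhang \cite{cqz} treat averaged scalar linear stochastic approximation driven by a homogeneous chain. They find, as we do, that removing a deterministic bias improves the rate, which in their model becomes $O(n^{-\alpha/2})$ with $\alpha<1$.

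We use the resolvent and multilevel decompositions of \cite{bdd09,bdd12}. Those papers already bound the remainder of the multilevel expansion by $(\log n)^k/n$, so our upper bound on the bias is close to theirs. The new points are that this order is attained, and that the logarithm affects the law only through the mean. For the latter we keep the remainder inside the Lindeberg replacement, as an adapted drift. We combine this with the induction method of Bolthausen \cite{bolt} and Rio \cite{rio}, and with the classical device of perturbed test functions.

Section~\ref{s2} states the results and shows that they are optimal. Section~\ref{s3} proves a Berry--Esseen theorem for an abstract class of weighted martingales. Section~\ref{s4} applies it to i-MCMC algorithms. Section~\ref{s5} checks the regularity conditions for the kernels \eqref{mh}.

\section{Statement of the results}\label{s2}

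\subsection{Regularity conditions}

Fix a top level $k\ge0$ and write $M^{(l)}=M^{(l)}_{\pi^{(l-1)}}$. We assume (H1) for $0\le l\le k$, and (H2), (H3) for $1\le l\le k$. The inequalities are required for all $\mu,\nu\in\mathcal P_{l-1}$.

\begin{description}
\item[(H1)] There are $\lambda,\rho\in(0,1)$ and $b<\infty$ such that $M_\mu^{(l)}V_l\le\lambda V_l+b$ and
\[
|(M_\mu^{(l)})^nf-\Phi^{(l)}(\mu)f|\le b\rho^nV_l\qquad\text{whenever } |f|\le V_l,\ n\ge0 .
\]
\item[(H2)] For each $a\in(0,1]$ and each bounded $\mathbb F\subset\cC_l$, there are a bounded $\mathbb G\subset\cC_{l-1}$ and probability measures $\Gamma(f,\cdot)$ on $\mathbb G$ such that, for $f\in\mathbb F$,
\begin{align}
|(M^{(l)}_\mu-M^{(l)}_\nu)f|_a&\le\sup_{g\in\mathbb G}|(\mu-\nu)(g)|,\label{H2a}\\
|(M^{(l)}_\mu-M^{(l)})f|_a&\le\int|(\mu-\pi^{(l-1)})(g)|\,\Gamma(f,dg).\label{H2b}
\end{align}
\item[(H3)] There is a linear map $D_l:\cC_l\to\cC_{l-1}$ such that each $f\in\cC_l$ satisfies
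\[
\bigl|\Phi^{(l)}(\mu)f-\pi^{(l)}f-(\mu-\pi^{(l-1)})(D_lf)\bigr|\le\int|(\mu-\pi^{(l-1)})(g)|^2\,\Gamma'(f,dg)
\]
for a probability measure $\Gamma'(f,\cdot)$ on a bounded subset of $\cC_{l-1}$.
\end{description}

Conditions (2.1)--(2.5) of \cite{bdd12} imply these with $V_l=1$. Their Dobrushin condition gives (H1). Their integral Lipschitz condition gives (H2), after rescaling the functions $g$ to a common norm. Their first order expansion gives (H3) by the same rescaling and the inequality $2|xy|\le x^2+y^2$. We need the two integral bounds only at the point $\pi^{(l-1)}$. Elsewhere the total variation type bound \eqref{H2a} is enough.

\subsection{A multivariate Berry--Esseen theorem}

Let $P^{(l)}_\mu=\sum_{n\ge0}[(M^{(l)}_\mu)^n-\Phi^{(l)}(\mu)]$ be the resolvent, and put $P^{(l)}=P^{(l)}_{\pi^{(l-1)}}$. The \emph{local covariance} at level $l$ is the usual asymptotic covariance of the chain with kernel $M^{(l)}$:
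\[
\mathsf C_l(f,g)=\pi^{(l)}\bigl[P^{(l)}f\,(P^{(l)}g)^\top-M^{(l)}P^{(l)}f\,(M^{(l)}P^{(l)}g)^\top\bigr].
\]
Put $D_{l+1,i}=D_{l+1}\cdots D_i$, which is the identity if $l=i$. Let $(U^{(l)})_{l\le k}$ be centered, jointly Gaussian fields with
\begin{equation}\label{cov}
\E\,U^{(i)}(f)U^{(j)}(g)=\sum_{l=0}^{i\wedge j}\binom{i+j-2l}{i-l}\,\mathsf C_l(D_{l+1,i}f,D_{l+1,j}g).
\end{equation}
For $i=j$ this is the limiting covariance in \cite[Theorem 2.1]{bdd12}.

Choose functions $f_l\in\cC_l^{d_l}$, where $d_l=0$ means that level $l$ is not observed. Set
\[
\bU_n=(U_n^{(l)}(f_l))_{l\le k},\qquad \bU=(U^{(l)}(f_l))_{l\le k},\qquad\Sigma=\operatorname{Cov}(\bU).
\]

\begin{theo}\label{main}
Assume (H1)--(H3). There is a constant $C$ such that the following hold for all $n\ge1$.
\begin{enumerate}
\item[(a)] If $\mathsf C_l(f_l,f_l)$ is invertible at each observed level, then $\Sigma$ is invertible and
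\[
\dc(\bU_n-\E\bU_n,\bU)\le C/\sqrt n .
\]
\item[(b)] We have $|\E\bU_n|\le C(1+\log n)^k/\sqrt n$. Under the assumption of (a),
\begin{equation}\label{uncentered}
\Bigl|\dc(\bU_n,\bU)-\frac{|\Sigma^{-1/2}\E\bU_n|}{\sqrt{2\pi}}\Bigr|\le\frac C{\sqrt n},
\qquad\text{and so}\qquad
\dc(\bU_n,\bU)\le C\,\frac{(1+\log n)^k}{\sqrt n}.
\end{equation}
\item[(c)] With no invertibility assumption, $\dc(\bU_n-\E\bU_n+G,\bU+G)\le C/\sqrt n$, where $G$ is an independent standard Gaussian vector. In particular $\bU_n$ converges in law to $\bU$.
\end{enumerate}
\end{theo}

Part (c) contains the CLT of \cite{bdd12}. Some nondegeneracy is needed in (a), since $\dc(\bU_n,\bU)$ need not tend to zero when $\bU$ lies in a hyperplane. For the usual algorithms, the assumption in (a) says exactly that $\Sigma$ is invertible.

To state this, consider the paths $\mu_t=(1+th)\pi^{(l-1)}$, with $h$ bounded, $\pi^{(l-1)}(h)=0$ and $|t|$ small. Call level $l$ \emph{differentiable} if, along each such path, $t\mapsto\int\pi^{(l)}(dx)M^{(l)}_{\mu_t}(x,dy)\varphi(x,y)$ is differentiable at $0$ for every measurable $\varphi$ with $|\varphi(x,y)|\le V_l(x)+V_l(y)$. The kernels \eqref{mh} have this property, and so do the annealing kernels of \cite{bdd12}.

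\begin{prop}\label{nondeg}
Assume (H1)--(H3). Suppose that each observed level $l\ge1$ is differentiable or has a reversible kernel $M^{(l)}$. Then the assumption of Theorem~\ref{main}(a) holds if and only if $\Sigma$ is invertible.
\end{prop}

For kernels that are neither differentiable nor reversible, we do not know whether invertibility of $\Sigma$ alone suffices in (a). We also do not track the dependence of $C$ on $k$ or on the dimension.

\medskip
\emph{A toy example: both rates are optimal.} Let $S^{(l)}=\{0,1\}$, and identify a probability measure with its mass $z$ at $1$. Take
\[
\pi^{(0)}=\tfrac12,\qquad\Phi^{(1)}(z)=\frac{2z}{1+z},\qquad\Phi^{(l)}(z)=z\quad(l\ge2).
\]
This is a Feynman--Kac flow, and $\pi^{(l)}=2/3$ for $l\ge1$. Let $M_\mu^{(l)}(x,\cdot)=\Phi^{(l)}(\mu)$, start each level from $\pi^{(l)}$, and observe $f(x)=x$ at a level $k\ge1$. The conditions of \cite{bdd12} hold, and $\mathsf C_k(f,f)=2/9$.

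The first two derivatives of $\Phi^{(1)}$ at $1/2$ are $8/9$ and $-32/27$. Level $0$ is a sequence of fair coin tosses, so Taylor's formula gives
\[
\E X_p^{(1)}-\tfrac23=-\frac4{27p}+O(p^{-2}).
\]
The sums $E_l(N)=\sum_{p<N}(\E X_p^{(l)}-\frac23)$ satisfy $E_{l+1}(N)=\sum_{1\le p<N}E_l(p)/p$ for $l\ge1$. By induction, $E_k(N)\sim-\frac4{27}(\log N)^k/k!$. Hence \eqref{uncentered} yields
\[
\dc\bigl(U_n^{(k)}(f),U^{(k)}(f)\bigr)\sim\frac{4}{27\,k!\,\sigma_k\sqrt{2\pi}}\;\frac{(\log n)^k}{\sqrt n},
\qquad
\sigma_k^2=\frac{16}{81}\binom{2k}k+\frac29\sum_{j<k}\binom{2j}j .
\]
So the power of the logarithm in (b) cannot be lowered, even when every level starts from its target. Moreover, for every $k\ge0$, $U_n^{(k)}(f)$ lies in a translate of a lattice of span $(n+1)^{-1/2}$. Any deterministic translate of it therefore misses an interval of Gaussian mass at least $c/\sqrt n$, and no centering improves (a). $\blacksquare$

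\section{On the normal approximation of weighted martingales}\label{s3}

\subsection{Description of the model}

Fix $N\ge2$ and a filtration $(\cF_p)_{0\le p\le N}$, and put $r_p=(N/(p+1))^{1/10}$. We assume the following, with constants $\lambda\in(0,1)$ and $c_0,C_0>0$.

\begin{description}
\item[(A1)] $(\cV_p)_{p\le N}$ is adapted, $\cV_p\ge1$, $\E\cV_0\le C_0$ and $\E[\cV_{p+1}|\cF_p]\le\lambda\cV_p+C_0$. For $p<N$, the vector $\zeta_p\in\R^{d'}$ is $\cF_{p+1}$-measurable, $\E[\zeta_p|\cF_p]=0$, and $|\zeta_p|\le C_0(\cV_p+\cV_{p+1})^{1/12}$.
\item[(A2)] There are a deterministic covariance matrix $Q$, a deterministic tensor $\Theta$, and adapted tensors $(g_p,h_p)_{p\le N}$ with $|g_p|+|h_p|\le C_0\cV_p^{1/12}$, such that for $p<N$
\begin{align*}
\E[\tfrac12\zeta_p^{\otimes2}+g_{p+1}\mid\cF_p]&=\tfrac12Q+g_p+e_p,\\
\E[\tfrac16\zeta_p^{\otimes3}+\zeta_p\otimes g_{p+1}+h_{p+1}\mid\cF_p]&=\Theta+h_p+e_p',
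\end{align*}
where $\|e_p\|_2+\|e'_p\|_2\le C_0/\sqrt{p+1}$.
\item[(A3)] $(W_p)_{p\le N}$ are deterministic $d\times d'$ matrices with $|W_p|\le C_0r_p$ and $|W_{p+1}-W_p|\le C_0r_p/(p+1)$. For $N/4\le p<N$ we have $W_pQW_p^\top\ge c_0I$.
\item[(A4)] $(z_p)_{p<N}$ is adapted and $\R^d$-valued, $\E z_p=0$, and $\|z_p\|_2\le C_0r_p/(p+1)$. The random vector $B\in\R^d$ satisfies $|B|\le C_0\cV_N^{1/12}$.
\end{description}

Define
\[
Y_m=\frac1{\sqrt N}\sum_{p<m}(W_p\zeta_p+z_p),\qquad
\Sigma_{p,m}=\frac1N\sum_{p\le q<m}W_qQW_q^\top,\qquad Z_m\sim\mathcal N(0,\Sigma_{0,m}).
\]
In this section $c$ and $C$ depend only on $d,d',\lambda,c_0,C_0,Q,\Theta$.

\begin{theo}\label{abstract}
Under (A1)--(A4), $\dc(Y_N+B/\sqrt N,Z_N)\le C/\sqrt N$.
\end{theo}

Let $n_0=\lceil N/2\rceil$ and
\[
K=1+\max_{n_0<m\le N}\sqrt{m-n_0}\;\dc(Y_m,Z_m).
\]
The main task is to show that $K\le C$. For $n_0<m\le N$ and $p\le m$ we have
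\begin{equation}\label{ellip}
c\,\frac{m-p}N\,I\le\Sigma_{p,m}\le C\,\frac{m-p}N\,I .
\end{equation}
The lower bound holds because at least half of the integers in $[p,m)$ are at least $N/4$. For the upper bound, $r_q^2$ decreases, so its average over $[p,m)$ is at most its average over $[0,m)$, which is bounded.

\subsection{Smoothing and concentration estimates}

Let $A$ be a convex Borel set other than $\emptyset$ and $\R^d$. Put
\[
\varrho(y)=\operatorname{dist}(y,\partial A),\qquad\chi_u(y)=(1+\varrho(y)/u)^{-2}\qquad(u>0).
\]
Since $\varrho$ is $1$-Lipschitz,
\begin{equation}\label{shift}
\chi_u(y+y')\le(1+|y'|/u)^2\chi_u(y).
\end{equation}
We use one classical fact \cite[Section 3]{br}: if $Z$ is Gaussian with covariance at least $cI$, then $\PP(\varrho(Z)\le t)\le Ct$ for all $t>0$, uniformly in $A$. The next lemma is also standard.

\begin{lem}\label{smooth}
Let $Z$ be as above, let $Y$ be any random vector, and let $G$ be an independent standard Gaussian vector. For $u>0$,
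\[
\E\chi_u(Y)\le Cu+2\dc(Y,Z),\qquad \dc(Y,Z)\le2\dc(Y+uG,Z+uG)+Cu .
\]
\end{lem}

\begin{proof}
Write $\Delta=\dc(Y,Z)$. The sets $A_t^+=A\cup\{\varrho\le t\}$ and $A_t^-=A\setminus\{\varrho\le t\}$ are convex, so $\PP(\varrho(Y)\le t)\le Ct+2\Delta$. The first bound follows from $\chi_u=\int_0^\infty2(1+t)^{-3}1_{\{\varrho\le ut\}}dt$.

For the second, let $\nu$ be the law of $Y$ minus that of $Z$, and choose $t$ with $\PP(u|G|>t)=1/4$. For $|y|\le t$ we have $A\subset A_t^+-y\subset A^+_{2t}$ and $A^-_{2t}\subset A_t^--y\subset A$. Hence
\[
\nu(A_t^+-y)\ge\nu(A)-Cu,\qquad-\nu(A_t^--y)\ge-\nu(A)-Cu .
\]
For other $y$, both left sides are at least $-\Delta$. Integrating against the law of $uG$ gives $\dc(Y+uG,Z+uG)\ge\frac34|\nu(A)|-\frac14\Delta-Cu$. Now take the supremum over $A$.
\end{proof}

We need the first bound with an unbounded weight inserted. H\"older's inequality would lose a power of $u$, so we use a last exit decomposition.

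\begin{lem}\label{conc}
For $n_0<p\le N$ and $u\ge N^{-1/2}$,
\[
\E[\chi_u(Y_p)\cV_p^{1/2}]\le C\bigl(u+K/\sqrt{p-n_0}\bigr).
\]
\end{lem}

\begin{proof}
By (A1), $\sup_q\E\cV_q\le C$. Choose $\lambda'\in(\lambda,1)$ and $R$ such that $\E[\cV_{q+1}|\cF_q]\le\lambda'\cV_q$ on $\{\cV_q>R\}$. Let $J=\lfloor(p-n_0)/2\rfloor$, and define
\[
\Omega_j=\{\cV_{p-j}\le R,\ \cV_q>R\text{ for }p-j<q\le p\},\qquad0\le j\le J .
\]
Let $\Omega_*$ be the complement of their union. Successive conditioning gives
\[
\E[\cV_p1_{\Omega_j}|\cF_{p-j}]\le C\lambda'^j1_{\{\cV_{p-j}\le R\}},\qquad
\E[\cV_p1_{\Omega_*}]\le C\lambda'^J\le C/\sqrt{p-n_0}.
\]
The event $\Omega'=\{|z_q|>1\text{ for some }n_0\le q<N\}$ has probability at most $C/N$, by (A4) and Chebyshev's inequality. Thus $\E[\cV_p^{1/2}1_{\Omega'}]\le CN^{-1/2}\le Cu$. Outside $\Omega'$, \eqref{shift} gives
\[
\chi_u(Y_p)\le C\chi_u(Y_{p-j})\,\Lambda_j^2,\qquad\Lambda_j=1+j+\sum_{p-j\le q<p}|\zeta_q| .
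\]
On $\{\cV_{p-j}\le R\}$, (A1) gives $\E[\Lambda_j^4|\cF_{p-j}]\le C(1+j)^4$. By the conditional Cauchy--Schwarz inequality, $\Omega_j\setminus\Omega'$ therefore contributes at most $C(1+j)^2\lambda'^{j/2}\,\E\chi_u(Y_{p-j})$. Since $p-j-n_0\ge(p-n_0)/2$, Lemma~\ref{smooth} and the definition of $K$ bound the last expectation by $C(u+K/\sqrt{p-n_0})$. Summing over $j$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{abstract}}

Fix $m\in(n_0,N]$, a set $A$ as above, and a number $\kappa\ge1$ to be chosen at the end. No constant below depends on $m$, $A$ or $\kappa$. For $0\le p\le m$ put
\[
L=m-n_0,\quad\delta=\frac K{\sqrt L},\quad u_p^2=\frac{m-p+\kappa^2}N,\quad w_p=\frac{W_p}{\sqrt N},\quad\tau_p=\frac{r_p}{\sqrt N\,u_p}.
\]
Then $|w_p|\le C\tau_pu_p$ and $u_{p+1}\le u_p\le\sqrt2\,u_{p+1}$. Moreover,
\begin{equation}\label{tau}
u_p\ge\tfrac12\ \text{ and }\ \tau_p\le\frac{2r_p}{\sqrt N}\quad(p<N/4),\qquad
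\tau_p\le\frac C{\sqrt{m-p+\kappa^2}}\quad(p\ge N/4).
\end{equation}
In particular $\tau_p\le C$.

\medskip\noindent\emph{Step 1: perturbed test functions.}
Let $\phi_p$ be the density of $\mathcal N(0,\Sigma_{p,m}+\kappa^2I/N)$, and let $\psi_p(y)=\int1_A(y+x)\phi_p(x)dx$. For $j\ge1$, $\nabla^j\phi_p$ has integral zero, and $1_A(y+x)=1_A(y)$ when $|x|<\varrho(y)$. By \eqref{ellip},
\begin{equation}\label{deriv}
|\nabla^j\psi_p(y)|\le\int_{|x|\ge\varrho(y)}|\nabla^j\phi_p(x)|\,dx\le Cu_p^{-j}\chi_{u_p}(y),\qquad1\le j\le5 .
\end{equation}
With a dot denoting full contraction of tensors, define the random functions
\[
\Psi_p(y)=\psi_p(y)+\nabla^2\psi_p(y)\cdot w_p^{\otimes2}g_p+\nabla^3\psi_p(y)\cdot w_p^{\otimes3}h_p .
\]
Let $\Psi'_{p+1}$ be $\Psi_{p+1}$ with $w_{p+1}$ replaced by $w_p$, and let $Y_p'=Y_p+w_p\zeta_p$. Then
\begin{equation}\label{tele}
\E\Psi_m(Y_m)-\E\Psi_0(0)=\sum_{p<m}(T_p^1+T_p^2+T_p^3),
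\end{equation}
where
\begin{gather*}
T_p^1=\E[\Psi_{p+1}(Y_{p+1})-\Psi_{p+1}(Y_p')],\qquad
T_p^2=\E[(\Psi_{p+1}-\Psi'_{p+1})(Y_p')],\\
T_p^3=\E[\Psi'_{p+1}(Y_p')-\Psi_p(Y_p)].
\end{gather*}

\medskip\noindent\emph{Step 2: the drift and the change of weights.}
We have $Y_{p+1}-Y_p'=z_p/\sqrt N$. By \eqref{deriv},
\[
|\nabla\psi_{p+1}|\le Cu_p^{-1},\qquad|\nabla\Psi_{p+1}-\nabla\psi_{p+1}|\le Cu_p^{-1}\tau_p^2\,\cV_{p+1}^{1/12}.
\]
For $p\ge N/4$ this gives $|T^1_p|\le CN^{-3/2}u_p^{-1}$, and $\sum_{p<m}u_p^{-1}\le2N$.

For $p<N/4$ we use that $z_p$ is centered. Orthogonality of the martingale increments and (A4) give
\[
\|Y_p'\|_2+\|Y_{p+1}\|_2\le\frac C{\sqrt N}\Bigl[\Bigl(\sum_{q\le p}r_q^2\Bigr)^{1/2}+\sum_{q\le p}\frac{r_q}{q+1}\Bigr]\le Cr_p\sqrt{\frac{p+1}N}.
\]
Subtract $\E[\nabla\psi_{p+1}(0)\cdot z_p]/\sqrt N=0$ from $T_p^1$. Since $|\nabla^2\psi_{p+1}|\le C$ in this range,
\[
|T_p^1|\le C\,\frac{\|z_p\|_2}{\sqrt N}\bigl(\|Y_p'\|_2+\|Y_{p+1}\|_2+\tau_p^2\bigr)\le\frac{Cr_p^2}{N\sqrt{p+1}} .
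\]
Summing over both ranges gives $\sum_p|T_p^1|\le C/\sqrt N$.

Next, (A3) gives $|T_p^2|\le C\tau_p^2/(p+1)$. By \eqref{tau},
\[
\sum_p|T_p^2|\le C(N^{-4/5}+N^{-1}\log N)\le C/\sqrt N .
\]

\medskip\noindent\emph{Step 3: the replacement of one increment.}
Write $\psi=\psi_{p+1}$ and $\chi=\chi_{u_p}(Y_p)$, and evaluate $\psi$ and its derivatives at $Y_p$. Expand the three terms of $\Psi'_{p+1}(Y_p+w_p\zeta_p)$ to orders $3$, $1$ and $0$ respectively:
\begin{align*}
\Psi'_{p+1}(Y_p')={}&\psi+\nabla\psi\cdot w_p\zeta_p+\nabla^2\psi\cdot w_p^{\otimes2}(\tfrac12\zeta_p^{\otimes2}+g_{p+1})\\
&+\nabla^3\psi\cdot w_p^{\otimes3}(\tfrac16\zeta_p^{\otimes3}+\zeta_p\otimes g_{p+1}+h_{p+1})+\mathcal R .
\end{align*}
By \eqref{shift} and \eqref{deriv},
\[
|\mathcal R|\le C\tau_p^4\chi\,(1+|\zeta_p|)^2\bigl(|\zeta_p|^4+|\zeta_p|^2|g_{p+1}|+|\zeta_p||h_{p+1}|\bigr),
\]
so $\E[|\mathcal R|\mid\cF_p]\le C\tau_p^4\chi\cV_p^{1/2}$.

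On the other hand, $\psi_p$ is the convolution of $\psi$ with $\mathcal N(0,w_pQw_p^\top)$. The same expansion for this Gaussian increment gives
\[
\Psi_p(Y_p)=\psi+\nabla^2\psi\cdot w_p^{\otimes2}(\tfrac12Q+g_p)+\nabla^3\psi\cdot w_p^{\otimes3}h_p+\mathcal R',
\qquad|\mathcal R'|\le C\tau_p^4\chi\cV_p^{1/2}.
\]
Subtract, condition on $\cF_p$, and use (A2). What is left consists of the term with $\Theta$, the terms with $e_p,e_p'$, and the remainders. The Cauchy--Schwarz inequality and $\chi^2\le\chi$ yield
\begin{equation}\label{T3}
|T_p^3|\le C\Bigl\{\tau_p^3u_p^3\,\bigl|\E\nabla^3\psi_{p+1}(Y_p)\bigr|
+\frac{\tau_p^2}{\sqrt{p+1}}(\E\chi)^{1/2}+\tau_p^4\,\E[\chi\cV_p^{1/2}]\Bigr\}.
\end{equation}

\medskip\noindent\emph{Step 4: summation.}
The right side of \eqref{T3} is always at most $C(\tau_p^3+\tau_p^2/\sqrt{p+1})$. By \eqref{tau}, the indices $p<N/4$ contribute at most $C/\sqrt N$. Writing $i=m-p$, the indices $N/4\le p<m-L/2$ contribute at most
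\[
C\sum_{L/2<i\le N}\Bigl(\frac1{i^{3/2}}+\frac1{i\sqrt N}\Bigr)\le\frac C{\sqrt L}+C\,\frac{1+\log(N/L)}{\sqrt N}\le\frac C{\sqrt L}.
\]

For $m-L/2\le p\le m$ we have $p-n_0\ge L/2$. Hence $\dc(Y_p,Z_p)\le\sqrt2\,\delta$, and Lemma~\ref{conc} gives
\begin{equation}\label{late}
\E[\chi_{u_p}(Y_p)\cV_p^{1/2}]\le C(u_p+\delta).
\end{equation}
Since $\nabla^3\psi_{p+1}=-\int1_{A-x}\,\nabla^3\phi_{p+1}(x)dx$, replacing $Y_p$ by $Z_p$ changes $\E\nabla^3\psi_{p+1}(Y_p)$ by at most $Cu_p^{-3}\delta$. Also $|\E\nabla^3\psi_{p+1}(Z_p)|\le C$, by integration by parts and $\Sigma_{0,p}\ge cI$. So for $1\le i\le L/2$, \eqref{T3} becomes
\[
|T_p^3|\le C\Bigl\{\frac1{N^{3/2}}+\frac\delta{(i+\kappa^2)^{3/2}}
+\frac{u_p^{1/2}+\delta^{1/2}}{\sqrt N\,(i+\kappa^2)}+\frac{u_p+\delta}{(i+\kappa^2)^2}\Bigr\},
\qquad u_p^2=\frac{i+\kappa^2}N .
\]
The sum over these $i$ is at most
\[
C\Bigl(\frac1{\sqrt N}+\frac\delta\kappa+\frac{\delta^{1/2}\log N}{\sqrt N}\Bigr)
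\le C\Bigl(\frac1{\sqrt N}+\frac\delta\kappa+\frac{\kappa\log^2N}N\Bigr).
\]
Altogether, the absolute value of \eqref{tele} is at most $C(\kappa/\sqrt L+\delta/\kappa)$.

\medskip\noindent\emph{Step 5: closing the estimate.}
At the two endpoints, \eqref{deriv} and \eqref{late} give
\[
|\E\Psi_0(0)-\psi_0(0)|\le C\tau_0^2\le C/\sqrt N,\qquad
|\E\Psi_m(Y_m)-\E\psi_m(Y_m)|\le C\kappa^{-2}(u_m+\delta).
\]
Here $u_m=\kappa/\sqrt N$, $\psi_0(0)=\PP(Z_m+u_mG\in A)$ and $\E\psi_m(Y_m)=\PP(Y_m+u_mG\in A)$. Take the supremum over $A$ and apply Lemma~\ref{smooth}. This gives
\[
\sqrt L\;\dc(Y_m,Z_m)\le C(\kappa+K/\kappa).
\]
Maximizing over $m$, we find $K\le C_1(\kappa+K/\kappa)$ for some $C_1\ge1$ independent of $\kappa$. Since $K$ is finite, the choice $\kappa=2C_1$ gives $K\le4C_1^2$. In particular $\dc(Y_N,Z_N)\le C/\sqrt N$.

Finally, adding $B/\sqrt N$ to $Y_N$ changes the probability of $A$ by at most
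\[
\PP\bigl(\varrho(Y_N)\le|B|/\sqrt N\bigr)\le\E\bigl[(1+|B|)^2\chi_{1/\sqrt N}(Y_N)\bigr]\le C/\sqrt N,
\]
by (A4) and Lemma~\ref{conc}. \qed

\section{Fluctuations of the occupation measures}\label{s4}

Throughout this section we assume (H1)--(H3). When the level $l$ is clear, we omit it and write $M_p,P_p,\Phi_p$ for $M^{(l)}_\mu,P^{(l)}_\mu,\Phi^{(l)}(\mu)$ at $\mu=\eta_p^{(l-1)}$. The limiting objects are $M,P,\pi$.

\subsection{Resolvent and moment estimates}

The drift condition gives $\sup_p\E V_l(X_p^{(l)})\le C$ and $\Phi(\mu)V_l\le b/(1-\lambda)$. For $a\in(0,1]$, H\"older's inequality gives
\[
M_\mu V_l^a\le CV_l^a,\qquad|M_\mu^n(x,\cdot)-\Phi(\mu)|(V_l^a)\le2(b\rho^nV_l(x))^a .
\]
Thus $M_\mu$ and $P_\mu$ are bounded for each norm $|\cdot|_a$, uniformly in $\mu$. They satisfy
\[
(Id-M_\mu)P_\mu=P_\mu(Id-M_\mu)=Id-\Phi(\mu),\qquad\Phi(\mu)P_\mu=0,\qquad P_\mu1=0 .
\]
Writing $M_\mu-M_\nu=(Id-M_\nu)-(Id-M_\mu)$ gives the familiar identities (compare \cite{bdd12,fmpv})
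\begin{align}
\Phi(\mu)-\Phi(\nu)&=\Phi(\mu)(M_\mu-M_\nu)P_\nu,\label{id1}\\
P_\mu-P_\nu&=P_\mu(M_\mu-M_\nu)P_\nu-\Phi(\mu)(M_\mu-M_\nu)P_\nu^2 .\label{id2}
\end{align}

A sequence of random variables is $\cO(\varepsilon_p)$ if its $\mathbb L^q$ norms are $O(\varepsilon_p)$ for every finite $q$. A sequence of random functions $H_p$ is $\cO(\varepsilon_p)$ if, for each $a$, $|H_p|_a$ is dominated by such a sequence. In that case $H_p(X_p)$, $H_p(X_{p+1})$ and $M_pH_p(X_p)$ are $\cO(\varepsilon_p)$, as one sees by taking $a=1/(2q)$ and using the Cauchy--Schwarz inequality.

For $f\in\cC_l$ define $R_p(f)=\Phi_pf-\pi^{(l)}f-(\eta_p^{(l-1)}-\pi^{(l-1)})(D_lf)$ if $l\ge1$, and $R_p(f)=0$ if $l=0$.

\begin{lem}\label{mom}
For $l\le k$ and $f\in\cC_l$:
\begin{enumerate}
\item[(i)] $(\eta_p^{(l)}-\pi^{(l)})(f)$, $(M_p-M)f$ and $(P_p-P)f$ are $\cO((p+1)^{-1/2})$, uniformly for $f$ in bounded sets;
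\item[(ii)] $(P_{p+1}-P_p)f$ and $R_p(f)$ are $\cO((p+1)^{-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (i) by induction on $l$. At level $0$ we have $M_p=M$ and $P_p=P$. At a level $l\ge1$, the bound on $(M_p-M)f$ follows from \eqref{H2b}, Minkowski's inequality and the induction hypothesis. The bound on $(P_p-P)f$ then follows from \eqref{id2}. In both cases, with $F=Pf$,
\[
\sum_{p\le n}(f(X_p)-\pi f)=F(X_0)-F(X_{n+1})+\sum_{p\le n}[F(X_{p+1})-M_pF(X_p)]+\sum_{p\le n}(M_p-M)F(X_p).
\]
The martingale is $\cO(\sqrt{n+1})$ by Burkholder's inequality. The last sum has the same order by what was just proved. This establishes (i).

For (ii) let $l\ge1$. If $\mathbb G\subset\cC_{l-1}$ is bounded, then for every $q\ge1$
\[
\sup_{g\in\mathbb G}|(\eta^{(l-1)}_{p+1}-\eta_p^{(l-1)})(g)|
\le\frac{C_q}{p+2}\bigl[V_{l-1}^{1/q}(X^{(l-1)}_{p+1})+\eta_p^{(l-1)}(V_{l-1}^{1/q})\bigr],
\]
and the bracket is bounded in $\mathbb L^q$. Now apply \eqref{id2} and \eqref{H2a}, noting that $\{P_\nu f,P_\nu^2f:\nu\in\mathcal P_{l-1}\}$ is bounded. The bound on $R_p(f)$ follows from (H3) and (i).
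\end{proof}

\subsection{A multilevel decomposition}

Let $N=n+1$. For $0\le p\le N$, the weights of \cite{bdd09} are
\[
s_0(p)=1,\qquad s_{j+1}(p)=\sum_{p\le q<N}\frac{s_j(q)}{q+1}.
\]

\begin{lem}\label{weights}
For $i,j\le k$ and $p<N$, put $\ell_p=\log(N/(p+1))$. Then
\[
s_j(p)\le(1+\ell_p)^j\le Cr_p,\qquad0\le s_j(p)-s_j(p+1)\le\frac{Cr_p}{p+1},
\]
and
\[
\frac1N\sum_{p<N}s_i(p)s_j(p)=\binom{i+j}i+O(N^{-4/5}).
\]
\end{lem}

\begin{proof}
We have $s_j(p)=\sum_{p<q_1\le\dots\le q_j\le N}(q_1\cdots q_j)^{-1}\le s_1(p)^j$ and $0\le s_1(p)-\ell_p\le1/(p+1)$. Together with the recursion, this proves the first two bounds. For $j\ge2$, only tuples with a repeated index contribute to $s_j-s_1^j/j!$, so
\[
0\le s_j(p)-s_1(p)^j/j!\le s_1(p)^{j-2}\sum_{q>p}q^{-2}.
\]
Hence $s_j(p)=\ell_p^j/j!+O(r_p/(p+1))$ for all $j\le k$, and using this approximation in the last sum costs $O(N^{-4/5})$. By monotonicity, $N^{-1}\sum_{p<N}\ell_p^{i+j}$ differs from $\int_0^1\log^{i+j}(1/t)\,dt=(i+j)!$ by at most $\int_0^{1/N}\log^{i+j}(1/t)\,dt=O(N^{-4/5})$.
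\end{proof}

For $l\ge1$ and $g\in\cC_{l-1}$, exchanging the order of summation gives
\[
\sum_{p<N}s_j(p)(\eta_p^{(l-1)}-\pi^{(l-1)})(g)=\sum_{p<N}s_{j+1}(p)\bigl(g(X_p^{(l-1)})-\pi^{(l-1)}g\bigr).
\]
Put $f_{l,i}=D_{l+1,i}f_i$ for $l\le i$. Descending from level $i$ to level $0$ with this identity and the definition of $R_p$, we obtain
\begin{equation}\label{multi}
\sqrt N\,U_n^{(i)}(f_i)=\sum_{l\le i}\sum_{p<N}s_{i-l}(p)\bigl[f_{l,i}(X_p^{(l)})-\Phi_pf_{l,i}+R_p(f_{l,i})\bigr].
\end{equation}
Fix $l\le i$, and write $j=i-l$ and $F_p=P_pf_{l,i}$. By the Poisson equation and summation by parts, the inner sum in \eqref{multi} equals $\sum_{p<N}(s_j(p)\zeta_p^{l,i}+z_p^{l,i})+B^{l,i}$, where
\begin{align*}
\zeta_p^{l,i}&=F_p(X_{p+1})-M_pF_p(X_p),\\
z_p^{l,i}&=s_j(p)R_p(f_{l,i})+\bigl[s_j(p)F_p-s_j(p-1)F_{p-1}\bigr](X_p),\\
B^{l,i}&=-s_j(N-1)F_{N-1}(X_N).
\end{align*}
The term with index $-1$ is read as zero. At level $0$, $F_p$ does not depend on $p$. Lemma~\ref{mom}(ii) therefore gives $\|z_0^{l,i}\|_2\le Cs_j(0)$ and
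\begin{equation}\label{zbound}
\|z_p^{l,i}\|_2\le C\Bigl[s_j(p-1)-s_j(p)+1_{\{l\ge1\}}\frac{s_j(p)}{p+1}\Bigr],\qquad1\le p<N .
\end{equation}

\subsection{Proof of Theorem \ref{main}}

\emph{The bias.} The $\zeta_p^{l,i}$ are centered and $\E|B^{l,i}|\le C$. By \eqref{zbound},
\[
\sum_{p<N}\E|z_p^{l,i}|\le C\bigl[s_{i-l}(0)+1_{\{l\ge1\}}s_{i-l+1}(0)\bigr]\le C(1+\log N)^i .
\]
This proves the first assertion of (b).

\medskip
\emph{Reduction to Theorem \ref{abstract}.} Stack all the $\zeta_p^{l,i}$ into a vector $\zeta_p$. Let $W_p$ be the matrix sending $(x^{l,i})$ to the vector with blocks $\sum_{l\le i}s_{i-l}(p)x^{l,i}$. Let $z_p$ and $B$ have blocks $\sum_{l\le i}(z_p^{l,i}-\E z_p^{l,i})$ and $\sum_{l\le i}(B^{l,i}-\E B^{l,i})$. Then
\[
\bU_n-\E\bU_n=Y_N+B/\sqrt N .
\]
Take $\cV_p=\sum_{l\le k}V_l(X_p^{(l)})$. Condition (A1) and the bound on $B$ follow from (H1) and the uniform boundedness of the resolvents. The rest of (A4) and the upper bounds in (A3) follow from \eqref{zbound} and Lemma~\ref{weights}.

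\medskip
\emph{Condition (A2).} Let $\mathbf X_p=(X_p^{(l)})_{l\le k}$ and $\mathbf M=\otimes_{l\le k}M^{(l)}$. Define $\omega(x,y)$ by
\[
\omega^{l,i}(x,y)=P^{(l)}f_{l,i}(y^l)-M^{(l)}P^{(l)}f_{l,i}(x^l).
\]
Lemma~\ref{mom}(i) gives
\begin{equation}\label{ap1}
\zeta_p=\omega(\mathbf X_p,\mathbf X_{p+1})+\cO((p+1)^{-1/2}).
\end{equation}
If $\varphi(x,y)$ is a finite sum of products $\prod_l\varphi_l(x^l)\varphi'_l(y^l)$ with $\varphi_l,\varphi_l'\in\cC_l$, then
\begin{equation}\label{ap2}
\E[\varphi(\mathbf X_p,\mathbf X_{p+1})|\cF_p]=\int\mathbf M(\mathbf X_p,dy)\varphi(\mathbf X_p,y)+\cO((p+1)^{-1/2}).
\end{equation}
Indeed, the conditional expectation of a product factorizes over the levels, and Lemma~\ref{mom}(i) applies to each factor.

Under $\mathbf M(x,\cdot)$ the levels are independent and $\omega(x,\cdot)$ is centered. So an entry of
\[
m_2(x)=\int\mathbf M(x,dy)\,\tfrac12\omega(x,y)^{\otimes2}
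\]
vanishes unless its indices belong to a single level $l$, in which case it is a function of $x^l$ in $\cC_l$. Applying $P^{(l)}$ and $\pi^{(l)}$ to each such entry defines a function $g$ and a constant $Q/2$, with
\[
m_2+\mathbf Mg=\tfrac12Q+g .
\]
The matrix $Q$ is block diagonal over the levels, with entries $\mathsf C_l(f_{l,i},f_{l,i'})$. For the same reason,
\[
m_3(x)=\int\mathbf M(x,dy)\,\bigl[\tfrac16\omega(x,y)^{\otimes3}+\omega(x,y)\otimes g(y)\bigr]
\]
has the same structure. We obtain likewise a function $h$ and a constant $\Theta$ with $m_3+\mathbf Mh=\Theta+h$. Now \eqref{ap1} and \eqref{ap2} give (A2), with $g_p=g(\mathbf X_p)$ and $h_p=h(\mathbf X_p)$.

\medskip
\emph{Proof of (a).} For a unit vector $t=(t_i)_{i\le k}$,
\[
t^\top W_pQW_p^\top t=\sum_{l\le k}\mathsf C_l(\varphi_l,\varphi_l),\qquad\varphi_l=\sum_{i\ge l}s_{i-l}(p)\,t_i\cdot f_{l,i}.
\]
If $l$ is the largest index with $t_l\ne0$, then $\varphi_l=t_l\cdot f_l$ and the $l$-th term is positive. This holds whatever the values of $s_1(p),\dots,s_k(p)$. For $p\ge N/4$ these values lie in a fixed compact set, so the lower bound in (A3) holds with $c_0$ independent of $N$.

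Theorem~\ref{abstract} now gives $\dc(\bU_n-\E\bU_n,Z_N)\le C/\sqrt N$. By Lemma~\ref{weights} and \eqref{cov}, $\Sigma_{0,N}=\Sigma+O(N^{-4/5})$. Hence $\Sigma\ge cI$, by \eqref{ellip}, and the total variation distance between the laws of $Z_N$ and $\bU$ is $O(N^{-4/5})$. This proves (a).

\medskip
\emph{Proof of (b).} By (a) and translation invariance, $\dc(\bU_n,\bU+\E\bU_n)\le C/\sqrt n$. Put $t=|\Sigma^{-1/2}\E\bU_n|$. The total variation distance between the laws of $\bU+\E\bU_n$ and $\bU$ is attained on a half-space, so
\[
\dc(\bU+\E\bU_n,\bU)=\frac1{\sqrt{2\pi}}\int_{-t/2}^{t/2}e^{-x^2/2}dx=\frac t{\sqrt{2\pi}}+O(t^3).
\]
The bias bound gives $t^3\le C/\sqrt n$, and \eqref{uncentered} follows.

\medskip
\emph{Proof of (c).} Adjoin to $\mathbf X_p$ an independent i.i.d.\ sequence of standard Gaussian vectors $\xi_p$, viewed as an autonomous chain with weight $e^{|x|}$. Append $\xi_{p+1}$ to $\zeta_p$ and an identity block to $W_p$. This adds the standard Gaussian vector $G=N^{-1/2}\sum_{p=1}^N\xi_p$ to $Y_N$, and adds $I$ to $W_pQW_p^\top$. So (A3) holds with $c_0=1$, and the rest of the verification is unchanged. This gives the stated bound. Since $\E\bU_n\to0$ and the characteristic function of $G$ never vanishes, $\bU_n$ converges in law to $\bU$. \qed

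\subsection{Proof of Proposition \ref{nondeg}}

One implication is part of Theorem~\ref{main}(a). For the other, it suffices to show that at an observed level $l$, a scalar $f\in\cC_l$ with $\mathsf C_l(f,f)=0$ satisfies $\E\,U^{(l)}(f)^2=0$. This is clear if $l=0$.

At any level $j\ge1$, (H3) gives, for $g\in\cC_j$ and $\mu_t=(1+th)\pi^{(j-1)}$,
\begin{equation}\label{gateaux}
\Phi^{(j)}(\mu_t)g=\pi^{(j)}g+t\,\pi^{(j-1)}(hD_jg)+O(t^2).
\end{equation}
Suppose that $g$ is $\pi^{(j)}$-a.s.\ constant. Then $t\mapsto\Phi^{(j)}(\mu_t)(|g-\pi^{(j)}g|)$ is nonnegative, vanishes at $0$ and is differentiable there, so it is $o(t)$. The linear term in \eqref{gateaux} thus vanishes for every $h$, which means that $D_jg$ is $\pi^{(j-1)}$-a.s.\ constant. Almost surely constant functions have zero local variance. By \eqref{cov} and \eqref{gateaux}, it is therefore enough to prove that $\Phi(\mu_t)f-\pi f=o(t)$ at level $l$.

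Let $F=Pf$. The condition $\mathsf C_l(f,f)=0$ says that $F(y)=MF(x)$ for $\pi(dx)M(x,dy)$-almost all $(x,y)$.

If $M$ is reversible, then also $F(x)=MF(y)$ almost everywhere, so $F=M^2F$ $\pi$-a.s. Iterating and using (H1) gives $F=0$ $\pi$-a.s. Hence $f$ is a.s.\ constant, and the argument above applies.

If the level is differentiable, use $\varphi(x,y)=|F(y)-MF(x)|$. Its integral is nonnegative and vanishes at $t=0$, so it is $o(t)$. Thus $H_t=(M_{\mu_t}-M)F$ satisfies $\pi(|H_t|)=o(t)$. Applying \eqref{id1} twice gives
\[
\Phi(\mu_t)f-\pi f=\pi(H_t)+\Phi(\mu_t)(M_{\mu_t}-M)PH_t .
\]
By \eqref{H2a} the family $H_t/t$ is bounded, and a second use of \eqref{H2a} shows that the last term is $O(t^2)$. \qed

\section{Metropolis--Hastings i-MCMC models}\label{s5}

For the kernels \eqref{mh}, the smoothness conditions follow from ergodicity alone.

\begin{prop}\label{mhprop}
Consider \eqref{mh} with $u\ge0$, $0\le v\in\cC_{l-1}$ and $L_lV_l\le CV_{l-1}$. Then (H1) at level $l$ implies (H2) and (H3) at level $l$.
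\end{prop}

\begin{proof}
The acceptance probability is a mixture of product functions:
\[
1\wedge e^{u(x)-v(z)}=e^{-v(z)}+\int_0^{u(x)\wedge v(z)}e^{s-v(z)}ds=\int\gamma(ds)\,1_{\{s\le u(x)\}}\,b_s(z).
\]
Here $\gamma=\frac12\delta_0+\frac12(1+s)^{-2}ds$ is a probability measure on $[0,\infty)$, and
\[
b_s=2(1+s)^2e^{s-v}1_{\{s\le v\}}\le2(1+v)^2 .
\]
So $(b_s)$ is a bounded family in $\cC_{l-1}$, and
\[
(M_\mu-M_\nu)f(x)=\epsilon\int\gamma(ds)1_{\{s\le u(x)\}}\bigl[(\mu-\nu)(b_sL_lf)-f(x)(\mu-\nu)(b_s)\bigr].
\]
With a probability measure $\gamma'$ on two copies of $[0,\infty)$, this takes the form
\begin{equation}\label{mix}
(M_\mu-M_\nu)f=\int\gamma'(d\sigma)\,(\mu-\nu)(g_\sigma[f])\;\alpha_\sigma[f],
\end{equation}
where $g_\sigma[f]\in\cC_{l-1}$ and $\alpha_\sigma[f]\in\cC_l$ stay in bounded sets when $f$ does. This proves (H2).

For (H3), we iterate \eqref{id1} as in \cite{fmpv}:
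\[
\Phi(\mu)f-\pi f=\pi(M_\mu-M)Pf+\Phi(\mu)(M_\mu-M)P(M_\mu-M)Pf .
\]
Put $\bar\mu=\mu-\pi^{(l-1)}$. The first term is $\bar\mu(D_lf)$, where
\[
D_lf(z)=\epsilon\int\pi(dx)\bigl(1\wedge e^{u(x)-v(z)}\bigr)\bigl(L_lPf(z)-Pf(x)\bigr).
\]
By two uses of \eqref{mix}, the second term is bounded in absolute value by
\[
C\iint\gamma'(d\sigma)\gamma'(d\sigma')\,\bigl|\bar\mu(g_\sigma[Pf])\bigr|\,\bigl|\bar\mu(g_{\sigma'}[P\alpha_\sigma[Pf]])\bigr| .
\]
The inequality $2|xy|\le x^2+y^2$ now gives (H3).
\end{proof}

\emph{Feynman--Kac models.} Take $V_l=1$. Suppose that $M^{(0)}$ is uniformly ergodic and that $\inf G_{l-1}>0$ for $1\le l\le k$. Then $M_\mu^{(l)}(x,\cdot)\ge(\inf G_{l-1})\,\mu L_l$, so (H1) holds by Doeblin's argument. Theorem~\ref{main} thus applies on arbitrary spaces $S'_l$, whereas the verification in \cite{bdd12} is for finite ones. $\blacksquare$

\emph{Interacting tempering models.} Take $V_l=V=e^{\theta H}$. Suppose that for $0\le l\le k$ we have $K_lV\le\lambda V+b$ with $\lambda<1$. Suppose also that on each set $\{H\le R\}$ the measures $K_l(x,\cdot)$ dominate a common nonzero measure. Finally, with $\theta_l=\theta/(\beta_l-\beta_{l-1})$, assume
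\begin{equation}\label{small}
0<\theta_l\le1,\qquad\epsilon\,\theta_l<(1-\epsilon)(1-\lambda)\qquad(1\le l\le k).
\end{equation}
For $t\ge0$, convexity gives $e^{-(\beta_l-\beta_{l-1})t}(e^{\theta t}-1)\le\theta_l$. Hence, for every $\mu$,
\[
M_\mu^{(l)}V\le[(1-\epsilon)\lambda+\epsilon(1+\theta_l)]V+b,\qquad M_\mu^{(l)}\ge(1-\epsilon)K_l ,
\]
and the bracket is smaller than $1$. By Harris' theorem in the form \cite{hm}, a geometric drift condition and a minorization on a large enough sublevel set of $V$ imply geometric convergence in $V$-norm, with constants depending only on those of the two conditions. So (H1) holds. By Propositions~\ref{mhprop} and~\ref{nondeg}, all the bounds of Theorem~\ref{main} hold for any number of temperatures, as soon as $\Sigma$ is invertible. When $\lambda$ can be chosen independently of small $\theta$, condition \eqref{small} places no restriction on $\epsilon\in(0,1)$. $\blacksquare$

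\end{document}
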